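\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}

\newcommand{\x}{{\bf x}}
\newcommand{\y}{{\bf y}}
\newcommand{\z}{{\bf z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Reweighting Raises the Threshold of LP Decoding for LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khajehnejad \textit{et al.} showed that their reweighted LP decoder improves on known lower bounds for the threshold of LP decoding, and left open whether it improves on the threshold itself. We prove that it does, on the binary symmetric channel, for every random LDPC ensemble whose degrees are bounded and at least three. For adversarial errors there are regular expander codes on which no gain is possible. We also show that any expansion factor above $1/2$ lets LP decoding correct a constant fraction of errors, and that an iterated approximate version does so in linear time. The constant $1/2$ is optimal.
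\end{abstract}

\section{Introduction}

Linear programming (LP) decoding, due to Feldman, Wainwright and Karger~\cite{FWK}, relaxes maximum likelihood decoding to an optimization over a simple polytope. It corrects a constant fraction of adversarial errors on good enough expanders~\cite{FMSSW,VidLP}, and a larger fraction of random errors~\cite{DDKW,ADS}. Its exact threshold is unknown for the standard LDPC ensembles.

Khajehnejad, Dimakis, Hassibi, Vigoda and Bradley~\cite{KDHVB} proposed to follow a failed LP by a second one, in which the bits that the first LP moved the most are reweighted. They proved that this improves the error fractions guaranteed by the expander arguments of~\cite{FMSSW,DDKW}. As they point out, this is a comparison of lower bounds, and the two decoders might still have the same threshold. Liu and Draper~\cite{LD} later gave a guarantee for a different reweighting rule. To our knowledge, the comparison with the actual LP threshold has remained open.

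Our main result, Theorem~\ref{thm:main}, settles it for random errors. The algorithm of~\cite{KDHVB} has a strictly larger threshold than LP decoding for every random ensemble, regular or irregular, with bounded degrees that are all at least three. The same holds for every family of expanders with the local structure of such an ensemble. The reason is that LP decoding fails \emph{continuously}: slightly above its threshold, every LP optimum is still close to the transmitted codeword. We prove this without computing the threshold. If an optimum had large mass, rare local error patterns would double its coordinates repeatedly until they pressed against the box constraints. By homogeneity this forces a substantial optimal value, which is impossible near the threshold.

The second LP must remove a small set of correlated errors, so we also need a worst-case guarantee. The known ones require an expansion factor of about $2/3$, which does not cover LP decoding of the $(3,6)$ ensemble. Theorem~\ref{thm:half} shows that any factor above $1/2$ suffices. This answers a question of Viderman~\cite{VidLP}, and its linear-time part proves a conjecture of Cheng, Ouyang, Shangguan and Shen~\cite{COSS}.

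Section~\ref{sec:limits} shows that the main theorem of~\cite{KDHVB}, which is stated for any code and for both random and adversarial errors, becomes false in this generality if its provable thresholds are replaced by the actual ones. The gain that we prove is a constant independent of the block length, but a very small one. It does not account for the size of the gains seen in simulations.

\section{Basic Definitions}

A factor graph $\G$ has $n$ variable nodes, and its degrees lie between $1$ and a constant $\Delta$. For a set $U$ of variable nodes, $N(U)$ is the set of adjacent checks and $e(U)$ is the number of incident edges. We call $\G$ an \emph{$(\alpha,\kappa)$-expander} if $|N(U)|\ge\kappa\, e(U)$ whenever $|U|\le\alpha n$. A sequence of graphs is \emph{expanding} if this holds with fixed $\alpha>0$ and $\kappa>1/2$. We write $\x_U$ for the restriction of $\x$ to $U$, and $a_+=\max(a,0)$. Absolute values, minima and positive parts of vectors are taken entrywise.

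A \emph{degree distribution} $\Lambda=(\Lambda_v,\Lambda_c)$ is a pair of probability distributions on $\{3,\dots,\Delta\}$, giving the fractions of variable and check nodes of each degree. It defines a random bipartite tree. The root is a variable node with degree drawn from $\Lambda_v$, and the other nodes have independent degrees drawn from the size-biased versions of $\Lambda_v$ and $\Lambda_c$.

\begin{definition}
A sequence of factor graphs with degrees in the supports of $\Lambda$ is \emph{$\Lambda$-typical} if, for every fixed radius, the neighborhood of a uniformly random variable node converges in law to that of the root of this tree.
\end{definition}

A $(d_v,d_c)$-regular sequence is typical exactly when it has $o(n)$ cycles of each fixed length, for instance when its girth tends to infinity. The \emph{random $\Lambda$-ensemble} is a uniformly random simple factor graph with prescribed degrees in the supports of $\Lambda$, whose empirical distributions tend to $\Lambda$. For this ensemble the convergence above holds in probability~\cite{RU,vdH}.

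A decoder \emph{corrects} an error set if it returns the transmitted codeword, whichever optimal solutions its LPs return. Its \emph{strong threshold} on a sequence of codes is the supremum of those $\beta$ for which it eventually corrects all sets of size at most $\beta n$. Its \emph{weak threshold} is the supremum of those $p_0$ for which its failure probability on the binary symmetric channel BSC$(p)$ tends to zero for all $p\le p_0$.

\section{Background}

Let $\C_j$ be the set of binary vectors that satisfy check $j$, and let $\Pol=\bigcap_j\operatorname{conv}(\C_j)$. Suppose that $\x^{(c)}$ is sent and $\x^{(r)}$ is received. The LP decoder returns a minimizer $\x^{(p)}$ of $\|\x-\x^{(r)}\|_1$ over $\Pol$. Let $S$ be the error set, and put $\gamma_i=-1$ on $S$ and $\gamma_i=1$ elsewhere. The reflection $\x\mapsto\omega=|\x-\x^{(c)}|$ preserves each $\operatorname{conv}(\C_j)$, and
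\begin{equation}\label{eq:reflect}
\|\x-\x^{(r)}\|_1-\|\x^{(c)}-\x^{(r)}\|_1=\gamma^T\omega .
\end{equation}
Thus LP decoding corrects $S$ if and only if $\gamma^T\omega>0$ for all nonzero $\omega\in\Pol$.

Within $[0,1]^n$, the polytope $\Pol$ is given by the inequalities $\sum_{i\in V}(1-x_i)+\sum_{i\in N(j)\setminus V}x_i\ge1$ for $V\subseteq N(j)$ of odd size~\cite{FWK}. Those with $|V|=1$ define the fundamental cone
\[
\K=\Big\{\omega\ge0:\ \omega_i\le\sum_{i'\in N(j)\setminus i}\omega_{i'}\ \text{ for all } j \text{ and } i\in N(j)\Big\}.
\]
The others hold automatically on $[0,1/2]^n$. Hence
\begin{equation}\label{eq:sandwich}
\tfrac12\Q\subseteq\Pol\subseteq\Q,\qquad\text{where }\Q=\K\cap[0,1]^n .
\end{equation}
The cone inequalities of each check are preserved by truncation $\omega\mapsto\min(\omega,t)$.

Feldman \textit{et al.}~\cite{FMSSW} proved that the strong LP threshold is positive for $\kappa>2/3+1/(3d_v)$, and Viderman~\cite{VidLP} for $\kappa>2/3$. The robustness theorem of~\cite{KDHVB} assumes $\kappa>2/3+1/d_v$. With a different decoder, Viderman~\cite{VidLin} reached $\kappa>2/3-1/(6d_v)$, and he showed that $\kappa=1/2$ allows minimum distance two.

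In a \emph{Tanner code}, each check imposes on its neighbors a linear code of minimum distance at least $d_0$, where $2\le d_0\le\Delta$. The definition of $\Pol$ and identity (\ref{eq:reflect}) are unchanged, and parity checks are the case $d_0=2$. Cheng \textit{et al.}~\cite{COSS} showed that $\kappa d_0>3$ suffices to correct $\Omega(n)$ errors in linear time and that $\kappa d_0>1$ is necessary. They conjectured that $\kappa d_0>1$ suffices. Zhou and Guo~\cite{ZG} proved this for $\kappa d_0>2$ and for $\kappa>d_0/(2d_0-1)$.

We use one standard fact from convex optimization (see the proof of Theorem~3.1 in~\cite{BT}). If $f$ is convex with a $B$-Lipschitz gradient, then projected gradient descent on $[0,1]^n$ with step $1/B$ satisfies
\begin{equation}\label{eq:gd}
f(\x^T)\le f({\bf u})+\frac{B\,\|\x^0-{\bf u}\|_2^2}{2T}\qquad\text{for all }{\bf u}\in[0,1]^n ,
\end{equation}
where $\x^0$ is the starting point and $\x^T$ here denotes the $T$-th iterate.

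\section{LP Robustness for Expansion Above One Half}

This section applies to Tanner codes. For $\omega\ge0$, define the defect of check $j$ by
\[
\xi_j(\omega)=\Big(d_0\max_{i\in N(j)}\omega_i-\sum_{i\in N(j)}\omega_i\Big)_+ .
\]
It vanishes on $\operatorname{conv}(\C_j)$, because nonzero local codewords have weight at least $d_0$. For $d_0=2$, the vectors with no defect are those of $\K$. We apply expansion to all level sets of $\omega$ at once. This gives a differential inequality of the kind familiar from Gehring's lemma~\cite{Geh}.

\begin{lem}\label{lem:tail}
Let $\G$ be an $(\alpha,\kappa)$-expander with $\kappa d_0>1$, and put $A=\Delta/(\kappa d_0-1)$. Let $\omega\ge0$ and $U_t=\{i:\omega_i>t\}$. Suppose that $t_0>0$ and $|U_{t_0}|\le\alpha n$, and put $\xi=\sum_{j\in N(U_{t_0})}\xi_j(\omega)$. Then for all $t\ge t_0$,
\[
\|(\omega-t)_+\|_1\le\Delta\,(t_0/t)^{1/A}\|\omega\|_1+\frac{\xi}{\kappa d_0-1}.
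\]
\end{lem}
\begin{proof}
Let $F(t)=\sum_i\deg(i)(\omega_i-t)_+=\int_t^\infty e(U_u)\,du$ and $m_j=\max_{i\in N(j)}\omega_i$. For $t\ge t_0$, expansion gives
\[
\sum_j(m_j-t)_+=\int_t^\infty|N(U_u)|\,du\ge\kappa F(t).
\]
Each $j\in N(U_t)$ satisfies $d_0(m_j-t)\le\sum_{i\in N(j)}(\omega_i-t)_++\Delta t+\xi_j(\omega)$. Summing over these checks, of which there are at most $e(U_t)$, we get
\[
\kappa d_0F(t)\le F(t)+\Delta t\,e(U_t)+\xi .
\]
The function $\tilde F=F-\xi/(\kappa d_0-1)$ is continuous and piecewise linear, with derivative $-e(U_t)$. The last inequality says that $\tilde F\le-At\tilde F'$, so $t^{1/A}\tilde F(t)$ is nonincreasing for $t\ge t_0$. It remains to use $\tilde F(t_0)\le\Delta\|\omega\|_1$ and $\|(\omega-t)_+\|_1\le F(t)$.
\end{proof}

\begin{thm}\label{thm:half}
Consider a Tanner code on an $(\alpha,\kappa)$-expander with $\kappa d_0>1$. All constants below depend only on $\alpha,\kappa,d_0,\Delta$ and, in (a), on $\theta$.
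\begin{itemize}
\item[(a)] For every $\theta\in(0,1)$ there are $t,\beta>0$ such that every $\omega\ge0$ with no defect satisfies
\[
\big\|\big(\omega-t\|\omega\|_1/n\big)_+\big\|_1\le\theta\|\omega\|_1
\quad\text{and}\quad
\|\omega_U\|_1\le\theta\|\omega\|_1\ \text{ for all }|U|\le\beta n .
\]
\item[(b)] LP decoding corrects every set of at most $\beta n$ errors, for some $\beta>0$.
\item[(c)] A deterministic algorithm corrects every set of at most $\beta' n$ errors in time $O(n)$, for some $\beta'>0$.
\end{itemize}
\end{thm}
\begin{proof}[Proof of (a) and (b)]
Assume $\omega\neq0$ and take $t_0=\|\omega\|_1/(\alpha n)$, so that $|U_{t_0}|\le\alpha n$. With $M=(2\Delta/\theta)^A$, Lemma~\ref{lem:tail} gives $\|(\omega-Mt_0)_+\|_1\le\theta\|\omega\|_1/2$. Hence $\|\omega_U\|_1\le|U|Mt_0+\theta\|\omega\|_1/2$, and (a) holds with $t=M/\alpha$ and $\beta=\alpha\theta/(2M)$. For $\theta=1/3$ and $|S|\le\beta n$ we obtain $\gamma^T\omega=\|\omega\|_1-2\|\omega_S\|_1>0$, which is (b).
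\end{proof}

Part (c) is proved in Appendix~\ref{app:linear}. The algorithm solves the LP approximately, flips the bits that moved by more than $1/2$, and repeats. Part (a) says that the fundamental cone property of~\cite{KDHVB} holds for sets of linear size with an arbitrarily large constant. Bazzi and Audah~\cite{BA} call this asymptotic strength, and they proved it for parity checks with $\kappa>2/3$.

The following standard fact, proved in Appendix~\ref{app:random} for completeness, shows that Theorem~\ref{thm:half} applies to all our ensembles.

\begin{lem}\label{lem:random}
Let $d_{\min}\ge3$ be the least degree in the support of $\Lambda_v$, and let $\kappa<1-1/d_{\min}$. There is $\alpha>0$ such that the random $\Lambda$-ensemble is an $(\alpha,\kappa)$-expander with probability $1-o(1)$.
\end{lem}

\section{Analysis of the LP Near Its Threshold}

From now on all checks are parity checks. We study the quantity
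\[
\Phi(\G,\gamma)=\max_{\x\in\Q}\,(-\gamma^T\x),
\]
where the $\gamma_i$ are independent and equal $-1$ with probability $p$ and $1$ otherwise. We have $0\le\Phi\le|S|$, and flipping one $\gamma_i$ changes $\Phi$ by at most $2$.

\subsection{The Limiting Value}

We need auxiliary graphs in which a few edges are missing. A \emph{profile} $D$ lists the degrees of the variable and check nodes, and a node of degree $d$ has $d$ sockets. We require the variable sockets to outnumber the check sockets by some $\ell\ge0$. The random graph $\G(D)$ comes from a uniformly random injection of the check sockets into the variable sockets, which leaves $\ell$ sockets \emph{free}. It may have parallel edges, so we define $\K$ through sockets. For a check socket $s$, let $x_s$ be the value of the variable attached to it, and let
\[
\sigma_s(\x)=\sum_{s'\neq s}x_{s'}-x_s ,
\]
where the sum runs over the other sockets of the same check. Then $\K=\{\x\ge0:\sigma_s(\x)\ge0\text{ for all }s\}$.

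A sequence of profiles is \emph{admissible} if its degrees lie in the supports of $\Lambda$, their empirical distributions tend to $\Lambda$, and $\ell$ is bounded. The neighborhoods in $\G(D)$ then converge in law to those of the tree of $\Lambda$.

\begin{lem}\label{lem:limit}
There is a function $\phi$, depending only on $\Lambda$, such that $\E\Phi/n\to\phi(p)$ for every $\Lambda$-typical sequence, for the random $\Lambda$-ensemble, and for $\G(D)$ along every admissible sequence.
\end{lem}

The proof is in Appendix~\ref{app:limit}. The function $\phi$ is nondecreasing and $2$-Lipschitz, since these properties hold for $\E\Phi/n$. Define
\[
p^*=\max\{p:\phi(p)=0\}.
\]
Lemma~\ref{lem:random} and Theorem~\ref{thm:half}(a) show that $\phi(p)=0$ for small $p$, so $p^*>0$. The vector equal to $1$ on $S$ and to $1/2$ elsewhere lies in $\Q$, so $p^*\le1/3$.

\subsection{Large Mass Forces a Large Value}

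Let $\x(\G,\gamma)$ be the maximizer of least Euclidean norm in the definition of $\Phi$. This choice does not depend on the labeling of the nodes. For $\x=\x(\G(D),\gamma)$, put
\[
m(D)=\frac1n\,\E\|\x_{S^c}\|_1,\qquad
\psi(D,a)=\Prob\big(x_v\ge a\big),
\]
where $v$ is the owner of a uniformly random free socket. Both quantities depend on $p$.

\begin{lem}\label{lem:key}
For every $\delta\in(0,1)$ there are $c\in(0,\delta]$ and an admissible sequence $(D_n)$ with the following property. If $p\ge p^*$ and $\phi(p)<c$, then $\limsup_n m(D_n)\le\delta$.
\end{lem}

The proof adds one node at a time to a random graph, as in the cavity method and the scheme of Aizenman, Sims and Starr~\cite{ASS}. It requires no assumption on the decay of correlations.

\begin{proof}
\emph{Grafting.} Let $\G^+=\G(D^+)$, where $D^+$ belongs to an admissible sequence. Choose a variable $v$ in one of two ways: (I) uniformly, or (II) as the owner of a uniformly random free socket. Let $d$ be its degree, and let $k=d$ in case (I) and $k=d-1$ in case (II). We say that $v$ has \emph{type} $(d;d_1,\dots,d_k)$ if it is joined to $k$ distinct checks and these have degrees $d_1,\dots,d_k$. With probability $1-o(1)$, $v$ has a type.

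Fix degrees $\bar d$ and $\bar d_c$ in the supports of $\Lambda_v$ and $\Lambda_c$. In either case, the type $(\bar d;\bar d_c,\dots,\bar d_c)$ has probability at least $\pi$ for large $n$, where $\pi>0$ depends only on $\Lambda$.

Condition on the type of $v$. Delete $v$ and its $k$ checks, and call the resulting graph $\G$ and its profile $D$. The injection is uniform, so we may expose the checks of $\G$ first. Therefore $\G$ is distributed as $\G(D)$, and the at most $\Delta^2$ other sockets of the deleted checks are matched to a uniform sample, without replacement, of the free sockets of $\G$. We call these free sockets the \emph{anchors}. The sample and $\gamma_v$ are independent of the costs on $\G$.

Write $\x$ and $\x^+$ for the chosen maximizers of $\G$ and $\G^+$. The restriction of $\x^+$ is feasible for $\G$, so
\begin{equation}\label{eq:restrict}
\Phi(\G^+)\le\Phi(\G)-\gamma_vx^+_v .
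\end{equation}

\emph{Step 1: mass reaches the free sockets.} Use choice (I), and let $D^+$ have $n$ variables. By LP duality there are multipliers $\tau_s\ge0$ with
\begin{equation}\label{eq:dual}
\Phi(\G^+)=\max_{\y\in[0,1]^n}\Big(-\gamma^T\y+\sum_s\tau_s\sigma_s(\y)\Big).
\end{equation}
Every check has degree at least three, so $\sigma_s(\one)\ge1$. Taking $\y=\one$ gives $\sum_s\tau_s\le\Phi(\G^+)+\gamma^T\one\le n$. Let $\tau(v)$ be the sum of the multipliers of the checks adjacent to $v$. Then $\E\tau(v)\le\Delta$.

Suppose that $\gamma_v=1$ and that $\x$ is less than $a$ at all anchors. Let $\y=(\x,0)$ be the extension of $\x$ by $y_v=0$. Then $\sigma_s(\y)\ge-a$ at the deleted checks, and (\ref{eq:dual}) gives $\Phi(\G^+)\ge\Phi(\G)-a\tau(v)$. By (\ref{eq:restrict}), $x_v^+\le a\tau(v)$. A union bound over the anchors now yields
\begin{equation}\label{eq:seed}
m(D^+)\le a\Delta+\Delta^2\max_D\psi(D,a)+o(1),
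\end{equation}
where $D$ ranges over the profiles obtained from the finitely many types.

\emph{Step 2: values double.} Suppose that $\psi(D,a)\ge q$ with $0<a\le1$, and that $D$ has $\ell\ge2\Delta^2/(aq)$ free sockets. Obtain $D^+$ by adding a variable of degree $\bar d$ and $k$ checks of degree $\bar d_c$, and condition on the corresponding type.

Given $\G$ and its costs, let $\rho$ be the fraction of free sockets at which $\x$ is at least $a$, so that $\E\rho\ge q$. At most $1/a$ of the intervals $[a,2a),[2a,3a),\dots$ meet $[a,1]$. One of them therefore contains the values of at least $a\rho\ell$ free sockets. All anchors take values in that interval with probability at least $(a\rho-\Delta^2/\ell)_+^{\Delta^2}$. Call the graft \emph{good} if this happens and $\gamma_v=-1$. By Jensen's inequality, it is good with probability at least $p^*(aq/2)^{\Delta^2}$.

For a good graft,
\begin{equation}\label{eq:extend}
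(\x,b)\in\K(\G^+)\qquad\text{for all }b\in[a,2a].
\end{equation}
Indeed, each new check has at least two anchors. Their values add up to at least $2a\ge b$, and each of them exceeds any other by at most $a\le b$.

Now use choice (II) and $b=\min(1,2a)$. By (\ref{eq:extend}), $\Phi(\G^+)\ge\Phi(\G)+b$, and then (\ref{eq:restrict}) gives $x_v^+\ge b$. Hence, for large $n$,
\begin{equation}\label{eq:grow}
\psi\big(D^+,\min(1,2a)\big)\ge\pi p^*(aq/2)^{\Delta^2}.
\end{equation}

\emph{Step 3: values overflow.} Make the same assumptions with $a=1$, and use choice (I). Call a variable $v$ of $\G^+$ \emph{saturated} if some $\y\in\K(\G^+)$ has $y_v\le2$, all other entries at most $1$, and $-\gamma^T\y\ge\Phi(\G^+)+1$. For a good graft, $\y=(\x,2)$ has these properties by (\ref{eq:extend}) and (\ref{eq:restrict}).

Suppose that $\G^+$ has $u\ge1$ saturated variables, and average the corresponding $u$ vectors. The average lies in $(1+1/u)\Q$, so $(1+1/u)\Phi(\G^+)\ge\Phi(\G^+)+1$. That is, $\Phi(\G^+)\ge u$. If $D^+$ has $n$ variables and $n$ is large, it follows that
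\begin{equation}\label{eq:overflow}
\frac1n\,\E\Phi(\G^+)\ge\Prob(v\text{ is saturated})\ge\pi p^*(q/2)^{\Delta^2}.
\end{equation}

\emph{Conclusion.} Define
\[
a_0=\frac{\delta}{2\Delta},\quad q_0=\frac{\delta}{3\Delta^2},\quad
a_{i+1}=\min(1,2a_i),\quad q_{i+1}=\pi p^*\Big(\frac{a_iq_i}{2}\Big)^{\Delta^2}.
\]
Let $h=\lceil\log_2(1/a_0)\rceil$, so that $a_h=1$, and let $c=q_{h+1}$. Take an admissible sequence $(D_n)$ with at least $h\Delta^2+2\Delta^2/(a_0q_h)$ free sockets. One is obtained from any admissible sequence by deleting a bounded number of checks.

Suppose that $m(D_n)>\delta$ for infinitely many $n$. By (\ref{eq:seed}), along a subsequence there are profiles $D$ with $\psi(D,a_0)\ge q_0$ and with at least as many free sockets as $D_n$. Apply (\ref{eq:grow}) $h$ times and then (\ref{eq:overflow}). Each step uses at most $\Delta^2$ free sockets, so enough remain throughout. The final profiles form an admissible sequence on which $\E\Phi/n\ge c$. Lemma~\ref{lem:limit} gives $\phi(p)\ge c$.
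\end{proof}

\begin{thm}\label{thm:flat}
As $u$ decreases to zero, $\phi(p^*+u)/u\to0$.
\end{thm}
\begin{proof}
Fix $\delta$, take $c$ and $(D_n)$ from Lemma~\ref{lem:key}, and let $f_n(p)=\E\Phi(\G(D_n),\gamma)/n$. Let $\gamma^{i,\pm}$ be $\gamma$ with its $i$-th entry set to $\pm1$. Then
\[
f_n'(p)=\frac1n\sum_i\E\big[\Phi(\gamma^{i,-})-\Phi(\gamma^{i,+})\big]
\le\frac2n\sum_i\E\,x_i(\gamma^{i,-})
=\frac{2}{pn}\,\E\|\x_S\|_1=\frac2p\big(f_n(p)+m(D_n)\big).
\]
The inequality follows by using the maximizer for $\gamma^{i,-}$ as a feasible point for $\gamma^{i,+}$. The last step uses $\Phi=\|\x_S\|_1-\|\x_{S^c}\|_1$.

Let $u<c/2$. On $[p^*,p^*+u]$ we have $\phi<c$ by the Lipschitz bound, so $\limsup_nf_n'(p)\le2(c+\delta)/p^*\le4\delta/p^*$. Since $f_n'\le2$, we may integrate and apply the reverse Fatou lemma. This gives $\phi(p^*+u)\le4\delta u/p^*$, and $\delta$ was arbitrary.
\end{proof}

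\section{Implications for LP Decoding}

We turn these statements about $\phi$ into statements about individual pseudocodewords by adding random errors. The next lemma is a primal version of the LP excess argument of Bazzi, Ghazi and Urbanke~\cite{BGU}.

\begin{lem}\label{lem:sprinkle}
Consider a $\Lambda$-typical sequence. Let $p<p'<1$, $r=(p'-p)/(1-p)$ and $\eta>0$. For large $n$, with probability at least $1-e^{-\eta^2n/2}$ on BSC$(p)$,
\[
r\|\x\|_1\le(1-r)\gamma^T\x+(\phi(p')+2\eta)n\qquad\text{for all }\x\in\Q .
\]
\end{lem}
\begin{proof}
Obtain $\gamma'$ from $\gamma$ by changing each entry $1$ to $-1$ independently with probability $r$. Then $\gamma'$ has the law given by BSC$(p')$. Put $\Psi(\gamma)=\E[\Phi(\gamma')\mid\gamma]$. Every $\x\in\Q$ satisfies
\[
\Psi(\gamma)\ge-\gamma^T\x+2r\|\x_{S^c}\|_1=r\|\x\|_1-(1-r)\gamma^T\x .
\]
For large $n$ the mean of $\Psi$ is at most $(\phi(p')+\eta)n$, and flipping one entry of $\gamma$ changes $\Psi$ by at most $2$. McDiarmid's inequality completes the proof.
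\end{proof}

\subsection{The Actual Threshold}

\begin{thm}\label{thm:LP}
On a $\Lambda$-typical sequence, LP decoding fails with probability tending to one for $p>p^*$. If the sequence is also expanding, it succeeds with probability tending to one for $p<p^*$.
\end{thm}
\begin{proof}
If $p>p^*$, then $\Phi>0$ with high probability, by Lemma~\ref{lem:limit} and McDiarmid's inequality. By (\ref{eq:sandwich}), some point of $\Pol$ then has negative cost.

If $p<p^*$, apply Lemma~\ref{lem:sprinkle} with $p'=p^*$. Take $t$ from Theorem~\ref{thm:half}(a) with $\theta=r/4$, and let $\eta=r/(8t)$. Let $\omega\in\K$ be scaled so that $\|\omega\|_1=n$. Then $\|(\omega-t)_+\|_1\le\theta n$ and $\min(\omega,t)/t\in\Q$. On the event of the lemma,
\[
(1-r)\,\gamma^T\min(\omega,t)\ge r(1-\theta)n-2\eta tn\ge rn/2 .
\]
Thus $\gamma^T\omega\ge rn/2-\theta n>0$ for all such $\omega$.
\end{proof}

\subsection{Pseudocodewords Just Above the Threshold}

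\begin{thm}\label{thm:cont}
For every $\delta>0$ there is $\eps>0$, depending only on $\Lambda$ and $\delta$, with the following property. On every $\Lambda$-typical sequence and for every $p\le p^*+\eps$, with probability $1-e^{-\Omega(n)}$ all optimal solutions of the LP decoder satisfy
\[
\|\x^{(p)}-\x^{(c)}\|_1\le\delta n .
\]
\end{thm}
\begin{proof}
By Theorem~\ref{thm:flat}, choose $\eps<1/12$ with $\phi(p^*+2\eps)\le\delta\eps/2$. Apply Lemma~\ref{lem:sprinkle} with $p'=p^*+2\eps$ and $\eta=\delta\eps/4$, and note that $r\ge\eps$. By (\ref{eq:reflect}), $\omega=|\x^{(p)}-\x^{(c)}|$ lies in $\Q$ and has $\gamma^T\omega\le0$. Hence $\eps\|\omega\|_1\le\delta\eps n$.
\end{proof}

\section{The Reweighted LP Algorithm and Its Weak Threshold}

We recall the algorithm of~\cite{KDHVB}, with the weights $\lambda_1=-1$ and $\lambda_2=1$ used in their proof.\footnote{The listing in the arXiv version of~\cite{KDHVB} selects the smallest deviations, while the analysis there selects the largest. We follow the analysis.}

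\begin{alg}\label{alg}\mbox{}
\begin{enumerate}
\item Compute an LP optimum $\x^{(p)}$, and return it if it is integral.
\item Let $L$ index the $\lfloor pn\rfloor$ largest entries of $|\x^{(p)}-\x^{(r)}|$, with ties broken by index.
\item Return a minimizer of $\lambda_1\|(\x-\x^{(r)})_L\|_1+\lambda_2\|(\x-\x^{(r)})_{L^c}\|_1$ over $\x\in\Pol$.
\end{enumerate}
\end{alg}

\begin{thm}\label{thm:main}
Let $\Lambda$ be any degree distribution on $\{3,\dots,\Delta\}$. Consider a $\Lambda$-typical sequence on which LP decoding corrects every set of at most $\beta n$ errors, for some $\beta>0$. There is $\eps>0$, depending only on $\Lambda$ and $\beta$, such that:
\begin{itemize}
\item[(a)] LP decoding fails with probability $1-o(1)$ on BSC$(p)$ for every $p>p^*$;
\item[(b)] Algorithm~\ref{alg} succeeds with probability $1-e^{-\Omega(n)}$ on BSC$(p)$ for every $p\le p^*+\eps$.
\end{itemize}
In particular, for every expanding $\Lambda$-typical sequence and for the random $\Lambda$-ensemble, the weak threshold of LP decoding equals $p^*$, and that of Algorithm~\ref{alg} is strictly larger.
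\end{thm}

We first bound the number of errors left for the second LP, as in the high error rate subset argument of~\cite{KDHVB}.

\begin{lem}\label{lem:overlap}
The symmetric difference of $S$ and $L$ satisfies $|S\triangle L|\le2\|\x^{(p)}-\x^{(c)}\|_1+\big||S|-|L|\big|$.
\end{lem}
\begin{proof}
Let $\omega=|\x^{(p)}-\x^{(c)}|$. The $i$-th entry of $|\x^{(p)}-\x^{(r)}|$ is $\omega_i$ for $i\notin S$ and $1-\omega_i$ for $i\in S$. Thus $\omega_i+\omega_{i'}\ge1$ whenever $i\in L\setminus S$ and $i'\in S\setminus L$. Summing over disjoint pairs gives $\min(|L\setminus S|,|S\setminus L|)\le\|\omega\|_1$. The sizes of these two sets differ by $\big||S|-|L|\big|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is in Theorem~\ref{thm:LP}. For (b), take $\eps$ from Theorem~\ref{thm:cont} with $\delta=\beta/3$. With probability $1-e^{-\Omega(n)}$, both $\|\x^{(p)}-\x^{(c)}\|_1$ and $\big||S|-\lfloor pn\rfloor\big|$ are at most $\beta n/3$.

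If $\x^{(p)}$ is integral, it is a codeword. It then equals $\x^{(c)}$, because the minimum distance exceeds $\beta n$. Otherwise, let $\y$ be $\x^{(r)}$ with the bits in $L$ flipped. The objective of step 3 equals $\|\x-\y\|_1-|L|$, so this step is LP decoding of $\y$. The error set of $\y$ is $S\triangle L$, which has size at most $\beta n$ by Lemma~\ref{lem:overlap}. Step 3 therefore returns $\x^{(c)}$.

For expanding sequences, Theorem~\ref{thm:half}(b) supplies $\beta$, and Theorem~\ref{thm:LP} identifies the LP threshold. For the random ensemble, use Lemma~\ref{lem:random} with $\kappa=0.6$, so that $\beta$ depends only on $\Lambda$. Every subsequence has a further subsequence along which the graphs are almost surely typical and eventually expanding. Bounded convergence then gives the claim for the failure probabilities averaged over the ensemble.
\end{proof}

The channel flips exactly $\lfloor pn\rfloor$ bits with probability $\Omega(n^{-1/2})$. So (b) also shows that almost all error sets of this size are corrected, which is the form of the weak threshold used in~\cite{KDHVB}.

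\section{Limits of Reweighting}\label{sec:limits}

Some structural hypothesis is needed in Theorem~\ref{thm:main}, even when the strong LP threshold is positive.

\begin{prop}\label{prop:simple}
There are codes of bounded degree and minimum distance $n/2$ on which the strong and weak thresholds of LP decoding equal $1/4$. On these codes, Algorithm~\ref{alg} has weak threshold $1/4$ for every choice of $\lambda_1<0<\lambda_2$.
\end{prop}
\begin{proof}
Let $n=2k$. Take variables $z_i,w_i$ and checks $z_i+z_{i+1}=0$ and $z_i+z_{i+1}+w_i=0$, with indices modulo $k$. The only nonzero codeword has $z=\one$ and $w=0$. The polytope $\Pol$ consists of the points with all $z_i$ equal to some $u\in[0,1]$ and $0\le w_i\le2\min(u,1-u)$.

Send the zero codeword, and let $S_z$ and $S_w$ be the error sets in the two halves. The least cost for a given $u$ is
\[
u(k-2|S_z|)-2\min(u,1-u)|S_w| .
\]
So LP decoding succeeds exactly when $|S|<n/4$.

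For $1/4<p<1/2$, with high probability the unique optimum has $u=1/2$ and $w$ equal to the indicator of $S_w$. Its deviations are $1/2$ on the first half and $0$ on the second, so $L$ is a fixed subset of the first half. In the second LP, the cost of this same point relative to the zero codeword is, with high probability, at most $\lambda_2k\big((1-2p)/2-p\big)+o(n)$. This is negative.
\end{proof}

For adversarial errors, regularity, expansion and typicality together are still not enough. The following is proved in Appendix~\ref{app:strong}.

\begin{prop}\label{prop:strong}
For all $d_v\ge5$ and $d_c\ge3$ there is a typical, expanding sequence of $(d_v,d_c)$-regular graphs on which LP decoding corrects every error set smaller than half the minimum distance. On this sequence, no decoder has a larger strong threshold than LP decoding.
\end{prop}

These codes contain a planted codeword. We do not know whether reweighting raises the actual strong threshold of a \emph{random} regular code.

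\appendix

\section{Proof of Theorem~\ref{thm:half}(c)}\label{app:linear}

Choose $t_0\in(0,1/4)$ and then an integer $M$ such that
\[
3\Delta(4t_0)^{1/A}\le\frac1{16},\qquad
\frac{2\Delta}{\kappa d_0-1}\sqrt{\frac{6\Delta}{t_0M}}\le\frac1{16}.
\]
Put $\beta'=\alpha t_0/3$. Let $\y$ be the current binary word, and suppose that it differs from $\x^{(c)}$ on a set $S$ with $|S|\le\beta'n$. Let $\delta_j(\x)$ be the Euclidean distance from $\x_{N(j)}$ to the convex hull of the local code at $j$, and define
\[
f(\x)=\sum_i\big(y_i+(1-2y_i)x_i\big)+M\sum_j\delta_j(\x)^2 .
\]
On $[0,1]^n$ the first sum equals $\|\x-\y\|_1$. The function $f$ is convex, and its gradient is $2M\Delta$-Lipschitz. One \emph{round} runs $T=M\Delta$ steps of projected gradient descent from $\y$, and replaces $\y$ by a nearest binary word to the result $\x$.

We show that a round halves the number of errors. By (\ref{eq:gd}) with ${\bf u}=\x^{(c)}$, we have $f(\x)\le2|S|$. So $\omega=|\x-\x^{(c)}|$ satisfies $\|\omega\|_1\le3|S|$, and $\sum_j\delta_j(\x)^2\le2|S|/M$. In particular $|U_{t_0}|\le3|S|/t_0\le\alpha n$.

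The reflection is an isometry that preserves each local polytope, so $\delta_j(\omega)=\delta_j(\x)$. The defect $\xi_j$ vanishes on that polytope and is $(d_0+\sqrt\Delta)$-Lipschitz, so $\xi_j(\omega)\le2\Delta\delta_j(\x)$. By the Cauchy--Schwarz inequality,
\[
\sum_{j\in N(U_{t_0})}\xi_j(\omega)\le2\Delta\sqrt{\frac{3\Delta|S|}{t_0}\cdot\frac{2|S|}{M}} .
\]
Lemma~\ref{lem:tail} with $t=1/4$ now gives $\|(\omega-1/4)_+\|_1\le|S|/8$. At most $|S|/2$ entries of $\omega$ are therefore at least $1/2$, and only these can be rounded incorrectly.

It remains to bound the running time. A coordinate equal to $y_i$ does not move in a gradient step if all its checks have $\delta_j=0$. Hence only coordinates within distance $2T$ of a check violated by $\y$ can move, and there are at most $\Delta|S|$ such checks. Each of these coordinates is determined by a neighborhood of bounded size, using rational numbers of bounded length. If we maintain the list of violated checks, a round costs $O(|S|)$ operations, including the update of the list.

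We repeat rounds until the list is empty. A round does nothing when the list is empty, so the halving property shows that this happens only when $S=\emptyset$. Building the list takes time $O(n)$, and the costs of the rounds are bounded by a geometric series with sum $O(n)$. \qed

\section{Proof of Lemma~\ref{lem:random}}\label{app:random}

Match the sockets uniformly at random. The resulting graph is simple with probability bounded away from zero, and conditioning on this event gives the random ensemble. So it suffices to treat the random matching. Write $(1-\kappa)d_{\min}=1+\zeta$ with $\zeta>0$, and fix $U$ of size $u\le n/\Delta^2$.

Expose the edges at $U$ one at a time. Each hits a previously seen check with conditional probability at most $\Delta^2u/n$. If $|N(U)|<\kappa\,e(U)$, this happens at least $(1+\zeta)u$ times, an event of probability at most $2^{\Delta u}(\Delta^2u/n)^{(1+\zeta)u}$. A union bound over $U$ bounds the failure probability by $\sum_{1\le u\le\alpha n}\big(C(u/n)^\zeta\big)^u$, for a constant $C$. This tends to zero when $\alpha$ is small. \qed

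\section{Proof of Lemma~\ref{lem:limit}}\label{app:limit}

We approximate $\Phi$ by a sum of local functions. Local approximation of linear programs is a familiar idea; see~\cite{KMW} and, for LP decoding,~\cite{Bur}. For $M\ge1$, let
\[
g(\x)=-\gamma^T\x-M\sum_s\big(-\sigma_s(\x)\big)_+^2,\qquad\Phi_M=\max_{\x\in[0,1]^n}g(\x)\ge\Phi .
\]
Let $\x$ maximize $g$. Fix an integer $h\ge1$ and put $\eta=2^{-h}$. Call a check \emph{bad} if $\sigma_s(\x)<-\eta$ at one of its sockets. Since $g(\x)\ge0$, at most $n/(M\eta^2)$ checks are bad.

We repair $\x$ with a variant of the canonical completion of Koetter and Vontobel~\cite{KV}. Let $\rho_i\in[0,\infty]$ be the least number of checks on a path from $i$ to a variable adjacent to a bad check, and put $b_i=2^{-\rho_i}$. The entries of ${\bf b}$ on any one check differ by a factor of at most two, and check degrees are at least three. Hence ${\bf b}\in\K$. Define
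\[
\z=\min(\x+\eta\one+{\bf b},\,1).
\]
At a check that is not bad, $\x+\eta\one+{\bf b}$ satisfies the cone inequalities, and so does its truncation. At a bad check all entries of $\z$ equal one. Thus $\z\in\Q$.

At most $\Delta^{2h+1}n/(M\eta^2)$ variables have $\rho_i\le h$, and all others have $b_i\le\eta$. Therefore
\[
0\le\Phi_M-\Phi\le\|\z-\x\|_1\le\Big(2\eta+\frac{\Delta^{2h+1}}{M\eta^2}\Big)n .
\]
The coefficient of $n$ can be made arbitrarily small by choosing $h$ and then $M$.

The gradient of $g$ is Lipschitz with a constant $B$ that depends only on $M$ and $\Delta$. By (\ref{eq:gd}), $T$ steps of projected gradient descent on $-g$, started at zero, reach a point where $g$ is within $Bn/(2T)$ of $\Phi_M$. Assign the penalty of each socket to the variable attached to it. The value of $g$ at this point is then a sum over variables of one bounded function of their neighborhoods of radius $2T+2$, together with the costs on them.

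The expectation of this sum, divided by $n$, converges to a limit determined by the tree of $\Lambda$ and by $p$. The approximation error is uniform over graphs and can be made arbitrarily small. Hence $\E\Phi/n$ converges, and its limit depends only on $\Lambda$ and $p$. \qed

\section{Proof of Proposition~\ref{prop:strong}}\label{app:strong}

\emph{Construction.} By Lemma~\ref{lem:random}, there is a typical sequence of $(d_v,d_c)$-regular graphs $\G_0$ on $n_0$ variables such that $|N(U)|\ge(d_v-5/4)|U|$ for $|U|\le\alpha n_0$. Let $\G_1$ be obtained by deleting any set of checks with pairwise disjoint neighborhoods. Each variable loses at most one check, so in $\G_1$
\[
|N(U)|\ge(d_v-9/4)|U|\ge0.55\,d_v|U|\qquad\text{for }|U|\le\alpha n_0 .
\]

For large even $k$ there is a simple $d_v$-regular graph $\Gamma$ on $k$ vertices with $o(k)$ cycles of each fixed length, in which at least $h|U|$ edges leave every set $U$ of size at most $k/2$. Here $h>0$ is a constant, and a random regular graph has these properties~\cite{Bol}. Fix $\theta>0$ with $\theta(2+1/h)<1$. Let $\beta$ be given for this $\theta$ by Theorem~\ref{thm:half}(a), applied to $\G_1$. It does not depend on which checks were deleted.

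Let $k=\Theta(n_0)$ be a multiple of $2d_c$, with $k/n_0$ small. Delete $kd_v(d_c-2)/(2d_c)$ checks with disjoint neighborhoods, chosen greedily, and let $W$ be the set of their neighbors. We take $k/n_0$ small enough that this is possible and that $k,|W|\le\beta n_0$.

Add the vertices of $\Gamma$ as new variables. For every edge $uu'$ of $\Gamma$, add a check adjacent to $u$, to $u'$ and to $d_c-2$ members of $W$. Assign the members of $W$ to these positions by a uniformly random bijection. The resulting graph $\G$ is simple and $(d_v,d_c)$-regular.

\emph{Typicality and expansion.} For fixed length and $q\ge1$, there are $O(n^q)$ potential cycles that use $q$ of the random edges, and each is present with probability $O(n^{-q})$. All other cycles come from $\G_1$ or from $\Gamma$. So the bijections can be chosen to make the sequence typical.

Let $U_0$ be a set of old variables with $|U_0|\le\alpha n_0$, and $U_1$ a set of new variables with $|U_1|\le k/2$. Their union has at least $0.55\,d_v|U_0|$ old neighbors and at least $(d_v+h)|U_1|/2$ new ones. The sequence is therefore expanding.

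\emph{Decoding.} The indicator of the new variables is a codeword of weight $k$. It suffices to show that LP decoding corrects every set $S$ with $|S|<k/2$. Write $\omega\in\K(\G)$ as $(\z,\y)$, with $\z$ on the new variables. Then $\y\in\K(\G_1)$, so $\|\y_W\|_1$ and $\|\y_S\|_1$ are at most $\theta\|\y\|_1$.

At the check of an edge $uu'$, the difference $|z_u-z_{u'}|$ is at most the sum of the $d_c-2$ entries of $\y$ there. Let $\mu$ be a median of $\z$. Applying the edge expansion of $\Gamma$ to the level sets of $\z$ gives
\[
h\sum_u|z_u-\mu|\le\sum_{uu'\in\Gamma}|z_u-z_{u'}|\le\|\y_W\|_1\le\theta\|\y\|_1 .
\]
Consequently
\[
\gamma^T\omega\ge\mu(k-2|S|)+(1-2\theta-\theta/h)\|\y\|_1 .
\]
The right side is positive unless $\mu=0$ and $\y=0$, and in that case $\z=0$ as well. \qed

\begin{thebibliography}{99}
\bibitem{ASS} M. Aizenman, R. Sims and S. L. Starr, ``Extended variational principle for the Sherrington--Kirkpatrick spin-glass model,'' \emph{Phys. Rev. B}, 68, 2003.
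\bibitem{ADS} S. Arora, C. Daskalakis and D. Steurer, ``Message-passing algorithms and improved LP decoding,'' \emph{IEEE Trans. Inf. Theory}, 58, 2012.
\bibitem{BA} L. Bazzi and H. Audah, ``Impact of redundant checks on the LP decoding thresholds of LDPC codes,'' arXiv:1411.7554.
\bibitem{BGU} L. Bazzi, B. Ghazi and R. Urbanke, ``Linear programming decoding of spatially coupled codes,'' arXiv:1301.6410.
\bibitem{BT} A. Beck and M. Teboulle, ``A fast iterative shrinkage-thresholding algorithm for linear inverse problems,'' \emph{SIAM J. Imaging Sci.}, 2, 2009.
\bibitem{Bol} B. Bollob\'as, ``The isoperimetric number of random regular graphs,'' \emph{European J. Combin.}, 9, 1988.
\bibitem{Bur} D. Burshtein, ``Iterative approximate linear programming decoding of LDPC codes with linear complexity,'' \emph{IEEE Trans. Inf. Theory}, 55, 2009.
\bibitem{COSS} K. Cheng, M. Ouyang, C. Shangguan and Y. Shen, ``When can an expander code correct $\Omega(n)$ errors in $O(n)$ time?,'' arXiv:2312.16087.
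\bibitem{DDKW} C. Daskalakis, A. G. Dimakis, R. M. Karp and M. J. Wainwright, ``Probabilistic analysis of linear programming decoding,'' \emph{IEEE Trans. Inf. Theory}, 54, 2008.
\bibitem{FMSSW} J. Feldman, T. Malkin, R. A. Servedio, C. Stein and M. J. Wainwright, ``LP decoding corrects a constant fraction of errors,'' \emph{IEEE Trans. Inf. Theory}, 53, 2007.
\bibitem{FWK} J. Feldman, M. J. Wainwright and D. R. Karger, ``Using linear programming to decode binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, 51, 2005.
\bibitem{Geh} F. W. Gehring, ``The $L^p$-integrability of the partial derivatives of a quasiconformal mapping,'' \emph{Acta Math.}, 130, 1973.
\bibitem{vdH} R. van der Hofstad, \emph{Random Graphs and Complex Networks}, vol.~2, Cambridge University Press, 2024.
\bibitem{KDHVB} A. Khajehnejad, A. G. Dimakis, B. Hassibi, B. Vigoda and W. Bradley, ``Reweighted LP decoding for LDPC codes,'' \emph{IEEE Trans. Inf. Theory}, 58, 2012; arXiv:1103.2837.
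\bibitem{KV} R. Koetter and P. O. Vontobel, ``Graph covers and iterative decoding of finite-length codes,'' \emph{Proc. Int. Symp. Turbo Codes and Related Topics}, 2003.
\bibitem{KMW} F. Kuhn, T. Moscibroda and R. Wattenhofer, ``The price of being near-sighted,'' \emph{Proc. SODA}, 2006.
\bibitem{LD} X. Liu and S. C. Draper, ``The ADMM penalized decoder for LDPC codes,'' arXiv:1409.5140.
\bibitem{RU} T. Richardson and R. Urbanke, \emph{Modern Coding Theory}, Cambridge University Press, 2008.
\bibitem{VidLin} M. Viderman, ``Linear-time decoding of regular expander codes,'' \emph{ACM Trans. Comput. Theory}, 5, 2013.
\bibitem{VidLP} M. Viderman, ``LP decoding of codes with expansion parameter above 2/3,'' \emph{Inform. Process. Lett.}, 113, 2013; see also arXiv:1206.2568.
\bibitem{ZG} Z. Zhou and Z. Guo, ``Improved decoding of Tanner codes,'' arXiv:2501.12293.
\end{thebibliography}

\end{document}
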